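\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=26mm]{geometry}
\allowdisplaybreaks

\newcommand{\p}{\partial}
\newcommand{\bp}{\bar\partial}
\newcommand{\D}{\mathrm D}
\newcommand{\tD}{\tilde{\mathrm D}}
\newcommand{\dv}{\mathrm d_{\mathrm v}}
\newcommand{\cS}{\mathcal S}
\newcommand{\cC}{\mathcal C}
\newcommand{\tC}{\tilde{\mathcal C}}
\newcommand{\ind}{\mathop{\rm ind}\nolimits}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
{\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem*{remark*}{Remark}}

\begin{document}

\par\noindent{\LARGE\bf Differential substitutions between\\ generalized vorticity equations\par}

\vspace{6mm}\par\noindent\hspace*{8mm}\parbox{140mm}{\small
Local transformations of arbitrary order are studied for the equations $\Delta\psi_t=F$ in $n\geqslant2$ space dimensions, where $F$ is any function of the independent variables and finitely many spatial derivatives of~$\psi$. For $n=2$ and a restricted form of~$F$, Popovych and Bihlo described the point transformations between such equations. Here it is proved that every invertible differential substitution within the whole class has an integer index, which vanishes exactly for point equivalence transformations. Every integer occurs. The index is always zero between equations that do not contain $\psi$ undifferentiated, and hence between closures of the barotropic vorticity equation by the velocity and its spatial derivatives. For closures by the vorticity and its spatial derivatives, invertibility need not be assumed: a differential substitution either is a point equivalence transformation or sends all solutions to a single one.
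}\par\vspace{5mm}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Introduction}

A local parameterization scheme replaces the unresolved terms of an averaged equation by functions of the resolved quantities. Varying these functions produces a class of differential equations, and one needs to know which of its members are the same model written in different variables. The answer is simplest if the class is \emph{normalized}, that is, if every transformation between two of its members is induced by its equivalence group~\cite{PKE}.

For the barotropic vorticity equation and point transformations, this question was treated by Popovych and Bihlo~\cite{PB}. Their Theorem~2 asserts the normalization of the class
\begin{equation}\label{eq:old}
\zeta_t=F(t,x,y,\psi,\psi_x,\psi_y,\zeta,\zeta_x,\zeta_y,\zeta_{xx},\zeta_{xy},\zeta_{yy}),\qquad \zeta:=\psi_{xx}+\psi_{yy},
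\end{equation}
where $F$ is required to involve at least one derivative of~$\zeta$. Their Theorem~3 does the same for $F=H-\{\psi,\zeta\}$, where $\{f,g\}=f_xg_y-f_yg_x$ and $H$ does not involve $\psi$, $\psi_x$ and~$\psi_y$. The group classifications in~\cite{PB} rest on these two theorems. The theorems do not cover hyperdiffusion, which is used for invariant parameterization in~\cite{BDP}, or eddy viscosities depending on the strain. They also say nothing about transformations that involve derivatives.

We remove the restrictions on the closure, on the dimension and on the transformations. The classes considered are
\begin{gather}
\zeta_t=F(t,x,\psi_{(r)}),\qquad \zeta:=\Delta\psi,\quad x\in\mathbb R^n,\quad n\geqslant2,\label{eq:F}\\
\zeta_t+\{\psi,\zeta\}=H(t,x,y,\zeta_{(r)}),\qquad \zeta:=\psi_{xx}+\psi_{yy}.\label{eq:H}
\end{gather}
The subscript $(r)$ denotes the collection of \emph{spatial} derivatives of orders $0,\dots,r$. The order~$r$ and the smooth functions $F$ and~$H$ are arbitrary. The transformations are \emph{differential substitutions}, in which all new variables, including the independent ones, may depend on time and space derivatives of~$\psi$ of any finite order.

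The strongest conceivable extension of \cite[Theorem~2]{PB} is that all invertible substitutions within the class~\eqref{eq:F} are point transformations. This is false, even within the class~\eqref{eq:old}, but we show that the only obstruction is a single integer (Theorem~\ref{thm:main}). It vanishes for contact transformations and whenever both equations satisfy $F_\psi=0$. The latter condition is met by every closure in terms of $t$, $x$, the velocity and its spatial derivatives. For these closures we thus obtain:
\begin{center}
\textit{Every invertible differential substitution between closed vorticity equations\\ is a point equivalence transformation.}
\end{center}
For the class~\eqref{eq:H} we find all substitutions, invertible or not (Theorem~\ref{thm:H}).

The later work on transformations of vorticity equations that we know concerns point transformations, see \cite{BP} for the beta-plane and \cite{KBP} for the multi-layer model. Contact equivalence groupoids are known for some classes in two independent variables~\cite{OBP,P}. Theorems of B\"acklund type for internal symmetries~\cite{AKO} concern transformations of the equation manifold in a fixed finite jet space, and so do not apply to substitutions that raise the order.

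Section~\ref{sec:setting} sets up the method, which uses a filtration of contact forms in place of determining equations. Section~\ref{sec:results} contains the two theorems and examples showing that their hypotheses are needed. Remaining questions are stated in Section~\ref{sec:conclusion}.

\section{The general setting}\label{sec:setting}

We use the standard language of infinitely prolonged equations~\cite{KLV}. All objects are smooth, and assertions that a function depends only on certain variables are meant locally. We put $x^0=t$. The indices $a$, $b$, $i$ take the values $1,\dots,n$, the indices $\mu$, $\nu$ take the values $0,\dots,n$, and these indices are summed when repeated. The letters $\alpha$, $\beta$ denote spatial multiindices.

\subsection{Differential substitutions}

The infinite prolongation~$\mathcal E_F$ of an equation~\eqref{eq:F} has the coordinates
\[
t,\quad x,\quad \zeta_\beta=\p_x^\beta\zeta,\quad \psi_{k\alpha}=\p_t^k\p_x^\alpha\psi\quad(k\geqslant0,\ \alpha_n\leqslant1).
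\]
The coordinates $\zeta_\beta$ and $\psi_{0\alpha}$ together are linearly equivalent to the set of all spatial derivatives~$\psi_\beta$. A \emph{differential function} is a smooth function of finitely many coordinates. The total derivatives on~$\mathcal E_F$ are denoted by $\D_\mu$, with $\D_0=\D_t$ and $\Delta=\D_i\D_i$.

\begin{definition}
A \emph{(differential) substitution} from $\mathcal E_F$ to $\mathcal E_{\tilde F}$ is a tuple of differential functions
\[
\varphi\colon\quad \tilde t=T=X^0,\quad \tilde x^a=X^a,\quad \tilde\psi=\Psi
\]
on a connected open set $U\subset\mathcal E_F$ with the following properties. The determinant $\det(\D_\mu X^\nu)$ vanishes nowhere. The derivatives of~$\Psi$ with respect to the commuting operators $\tD_\nu$ defined by $\D_\mu=(\D_\mu X^\nu)\tD_\nu$ satisfy the equation $\tilde\zeta_{\tilde t}=\tilde F$ identically on~$U$. The substitution is \emph{invertible} if the induced map of~$U$ to~$\mathcal E_{\tilde F}$ is a bijection onto an open set and its inverse is also induced by a substitution.
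\end{definition}

Admissible point and contact transformations are particular invertible substitutions.

For a differential function~$f$ put $\dv f=\mathrm df-(\D_\mu f)\,\mathrm dx^\mu$. The forms $\dv\zeta_\beta$ and $\dv\psi_{k\alpha}$ are a basis of the module~$\cC$ of contact forms over differential functions. Total derivatives act on~$\cC$ as Lie derivatives and commute with~$\dv$. In this way $\cC$ becomes a module over the ring~$\mathcal D$ of total differential operators, generated by $\theta=\dv\psi$. Let $\cS\subset\mathcal D$ be the subring of operators not involving~$\D_t$. The linearization of~\eqref{eq:F} reads
\begin{equation}\label{eq:lin}
\Delta\D_t\theta=R\theta,\qquad R=\sum_\beta F_{\psi_\beta}\D^\beta\in\cS.
\end{equation}
A substitution pulls the form $\tilde\theta$ of the target equation back to the contact form
\[
\omega=\mathrm d\Psi-(\tD_\nu\Psi)\,\mathrm dX^\nu=\dv\Psi-(\tD_\nu\Psi)\,\dv X^\nu .
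\]
Pulling back the relation~\eqref{eq:lin} of the target equation gives
\begin{equation}\label{eq:tlin}
\tilde L\omega=0,\qquad \tilde L=\tilde\Delta\tD_0-\tilde R,\qquad\tilde\Delta=\tD_a\tD_a,
\end{equation}
where $\tilde R$ is a polynomial in $\tD_1,\dots,\tD_n$ whose coefficients are differential functions.

We call $\varphi$ \emph{constant} if $\omega=0$. As the forms $\mathrm dX^\nu$ are independent, this means that locally $\Psi=f(T,X)$ for a fixed solution~$f$ of the target equation.

\subsection{Filtration of contact forms}

The principal symbol $\sigma(A)$ of $A\in\cS$ is, at each point, a homogeneous polynomial in $\xi\in\mathbb R^n$. We call $A$ \emph{regular} if this polynomial is nonzero at every point. A nonzero operator becomes regular after \emph{shrinking}, that is, on a suitable nonempty open subset. Symbols of regular operators multiply under composition. In particular, $BA=1$ implies that $A$ and~$B$ are functions. An identity that can be obtained by shrinking inside every open set holds everywhere by continuity.

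An operator from~$\cS$ is \emph{reduced} if its degree in~$\D_n$ is at most one. Each operator from~$\cS$ is congruent modulo the left ideal $\cS\Delta$ to a unique reduced operator. The polynomial $q=|\xi|^2$ divides the symbols of all elements of $\cS\Delta$, and at no point does it divide the symbol of a regular reduced operator. Since $n\geqslant2$, the polynomial $q$ is prime in $\mathbb R[\xi]$.

Put
\[
\theta_k=\D_t^k\theta,\qquad \cC_{-1}=\cS\Delta\theta,\qquad \cC_k=\cS\theta_0+\dots+\cS\theta_k,\quad k\geqslant0.
\]

\begin{lemma}\label{lem:filtration}
For $k\geqslant-1$, the module $\cC_k$ is spanned by the basis forms $\dv\zeta_\beta$ and $\dv\psi_{j\alpha}$ with $j\leqslant k$. For $A\in\cS$ and $k\geqslant0$ the following assertions hold.
\begin{enumerate}\itemsep=0ex
\item[\rm(a)] $\D_t\cC_{k-1}\subset\cC_k$ and $\Delta\theta_{k+1}\equiv R\theta_k\pmod{\cC_{k-1}}$.
\item[\rm(b)] $A\theta_k\in\cC_{k-1}$ if and only if $A\in\cS\Delta$. Moreover, $A\theta=0$ only if $A=0$.
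\item[\rm(c)] A differential function annihilated by all $\D_i$ depends only on~$t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Assertion (a) follows from $\Delta\theta_{k+1}=\D_t^k(R\theta)$ and the Leibniz rule. Replacing operators by their reduced representatives, we obtain the description of~$\cC_k$ by induction, and with it the first part of~(b). The second part expresses the independence of the derivatives~$\psi_\beta$.

For (c), let $\eta=\dv f$, so that $\D_1\eta=0$. If $\eta\equiv B\theta_m\pmod{\cC_{m-1}}$ with $m\geqslant1$ and reduced~$B$, then $\D_1B$ is reduced and belongs to $\cS\Delta$. Hence $\D_1B=0$ and $B=0$. Descending in~$m$ gives $\eta\in\cC_0$, and then $\eta=0$ by~(b). Thus $f=f(t,x)$, and (c) follows.
\end{proof}

\begin{definition}
A contact form~$\eta$ has \emph{level} $k\in\mathbb Z$ and \emph{leading operator}~$A$ on an open set if $A\in\cS$ is regular and reduced and, for all $j\geqslant0$,
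\[
\D_t^j\eta\equiv A\theta_{j+k}\pmod{\cC_{j+k-1}}\quad\mbox{if}\ \ j+k\geqslant0,\qquad
\D_t^j\eta\in\cC_{-1}\quad\mbox{if}\ \ j+k<0.
\]
\end{definition}

If some $\D_t^j\eta$ lies outside~$\cC_{-1}$, then $\eta$ has a level after shrinking. Indeed, take the least such~$j$ and the least $m$ with $\D_t^j\eta\in\cC_m$. By Lemma~\ref{lem:filtration}(a), $m=0$ if $j>0$, and the level is $m-j$.

\subsection{Transformation of the independent variables}

\begin{lemma}\label{lem:indep}
Suppose that the form~$\omega$ of a substitution has level~$k$ and leading operator~$A$. Then $T=T(t)$, the matrix $J=(\D_iX^a)$ is a positive multiple~$\lambda$ of an orthogonal matrix, $\tD_a\in\cS$ and $\tilde\Delta A\in\cS\Delta$. If $k\leqslant0$, then also $X=X(t,x)$.
\end{lemma}

\begin{proof}
Write $\tilde L=\sum_{j=0}^pK_j\D_t^j$ with $K_j\in\cS$. After shrinking, $K_p$ is regular. Applying $\D_t^N$ with large~$N$ to~\eqref{eq:tlin}, we get $K_pA\theta_{N+p+k}\in\cC_{N+p+k-1}$. Therefore
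\begin{equation}\label{eq:KA}
K_pA\in\cS\Delta,
\end{equation}
and $q$ divides $\sigma(K_p)$ at every point.

We have $[\tilde L,T]=\tilde\Delta$ and hence $[[\tilde L,T],T]=0$. The coefficient of $\D_t^p$ in this identity is $[[K_p,T],T]$. Its vanishing implies that the second derivative of the polynomial $\sigma(K_p)$ in the direction $v=(\D_1T,\dots,\D_nT)$ is zero. A nonzero multiple of~$q$ has degree at least two along every nonzero real direction. So $v=0$, and $T=T(t)$ by Lemma~\ref{lem:filtration}(c).

Now $T_t\det J\ne0$, $\tD_a\in\cS$ and $\tD_0-T_t^{-1}\D_t\in\cS$. Hence $p=1$ and $K_1=T_t^{-1}\tilde\Delta$, so that \eqref{eq:KA} gives $\tilde\Delta A\in\cS\Delta$. The positive definite quadratic form $\sigma(\tilde\Delta)$ is divisible by~$q$. Thus $\sigma(\tilde\Delta)=\lambda^{-2}q$, which is the assertion on~$J$.

Let $k\leqslant0$. Then $\omega=B\theta$ with $B\in\cS$, and $B$ is regular after shrinking. Since $\dv T=0$, we have $\tD_a\omega=\dv\tD_a\Psi-(\tD_a\tD_b\Psi)\,\dv X^b$, and therefore
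\[
\dv\omega=\dv X^a\wedge\tD_a\omega .
\]
Contract this identity with $V=\p/\p\psi_{j\alpha}$, $j\geqslant1$. All forms from~$\cC_0$ vanish on~$V$, so we obtain $V(B)=(VX^a)\tD_aB$, where $V(B)$ is the result of applying $V$ to the coefficients of~$B$. Comparison of orders gives $VX^a=0$. Thus $X$ depends only on $t$, $x$ and the~$\psi_\beta$.

Suppose that some $\psi_\beta$ does occur in~$X$, and let $s\geqslant0$ be the highest order occurring. Choose a point and a real $\xi\ne0$ for which the vector $\chi=\sum_{|\beta|=s}X_{\psi_\beta}\xi^\beta$ is nonzero. Adding $\epsilon\xi^\beta$ to every $\psi_\beta$ with $|\beta|=s+1$ changes $\D_iX^a$ by $\epsilon\xi_i\chi^a$. The Gram matrix of the vectors $\D_iX$ is scalar for all small~$\epsilon$. Hence so is its coefficient $|\chi|^2\xi\xi^{\mathrm T}$ of~$\epsilon^2$. This matrix has rank one, which contradicts $n\geqslant2$.
\end{proof}

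\section{Normalization with respect to differential substitutions}\label{sec:results}

\subsection{Invertible substitutions in the general class}

Let $G^\sim$ consist of the point transformations
\begin{equation}\label{eq:G}
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde\psi=\lambda^{1-n/2}\bigl(\Upsilon(t)\psi+\Phi(t,x)\bigr),
\end{equation}
where $T_t\Upsilon\ne0$ and $X$ is conformal in~$x$ with scale factor $\lambda(t,x)>0$. The classical conformal covariance of the Laplacian, $\tilde\Delta(\lambda^{1-n/2}u)=\lambda^{-1-n/2}\Delta u$, shows that these transformations map each equation~\eqref{eq:F} to the equation of the same class with
\begin{equation}\label{eq:tF}
\tilde F=\frac1{T_t}\Bigl(\D_t-\frac{X^a_tX^a_{x^i}}{\lambda^2}\D_i\Bigr)\frac{\Upsilon\zeta+\Delta\Phi}{\lambda^{1+n/2}},\qquad\mbox{where}\quad \D_t\zeta=F.
\end{equation}

\begin{theorem}\label{thm:main}
Every invertible substitution~$\varphi$ between equations from the class~\eqref{eq:F} has an index $\ind\varphi\in\mathbb Z$, which is additive under composition and has the following properties.
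\begin{enumerate}\itemsep=0ex
\item[\rm(i)] $\ind\varphi=0$ if and only if $\varphi$ is a transformation from~$G^\sim$.
\item[\rm(ii)] If $k=\ind\varphi>0$, then $\varphi$ has the form
\[
\tilde t=T(t),\quad \tilde x=X(t,x),\quad \tilde\psi=\lambda^{1-n/2}\bigl(\Upsilon(t)\,\p_t^k\psi+\Phi\bigr),
\]
where $T$, $X$, $\lambda$, $\Upsilon$ are as in~\eqref{eq:G} and $\Phi$ depends only on $t$, $x$ and the derivatives $\p_t^j\p_x^\beta\psi$ with $j<k$. In this case $\psi$ is a function of $\tilde t$, $\tilde x$ and the~$\tilde\zeta_\beta$.
\end{enumerate}
\end{theorem}

A substitution of negative index is described by applying (ii) to its inverse.

\begin{proof}
We identify $U$ with its image and write $\tC_j$ for the filtration associated with the target equation. On every open subset of~$U$ we have $\theta\in\mathcal D\omega$ and $\theta\notin\cC_{-1}$, so that some $\D_t^j\omega$ lies outside~$\cC_{-1}$. Hence $\omega$ has a level near each point of a dense open set. By symmetry, the same is true for~$\theta$ with respect to the target equation. By Lemma~\ref{lem:indep} and continuity, $T=T(t)$ and $\sigma(\tilde\Delta)=\lambda^{-2}q$ on all of~$U$, and the two equations have the same ring~$\cS$.

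Transformations from~$G^\sim$ preserve the filtration, so we may assume that $T=t$. Then $\tD_0-\D_t\in\cS$. Consequently, $\D_t$ can replace $\tD_0$ in the definitions of~$\tC_j$ and of the level for the target equation.

\medskip\noindent\textbf{Local index.}
Consider an open set on which $\omega$ has level~$k$ and leading operator~$A$, and $\theta$ has level~$l$ and leading operator~$B$ with respect to the target equation. For large~$j$ we have $\theta_j\equiv B\D_t^{j+l}\omega$ modulo $\tC_{j+l-1}$, and $\tC_{j+l-1}\subset\cC_{j+k+l-1}$. Hence
\[
\theta_j\equiv BA\,\theta_{j+k+l}\pmod{\cC_{j+k+l-1}}.
\]
The prime~$q$ divides neither $\sigma(A)$ nor $\sigma(B)$, so it does not divide $\sigma(BA)$. If $k+l>0$, the congruence gives $BA\in\cS\Delta$, which is therefore impossible. If $k+l<0$, it gives $\theta_j\in\cC_{j-1}$, which is also impossible. So $l=-k$ and $BA-1\in\cS\Delta$. By the same property of the symbol, $BA$ has order zero. Thus $A$ is a function. The definition of the two levels now gives
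\begin{equation}\label{eq:shift}
\tC_j=\cC_{j+k}\quad\mbox{for}\quad j\geqslant|k|.
\end{equation}

\noindent\textbf{Constancy of the index.}
Choose $N\geqslant1$ with $\omega\in\cC_N$ and $\theta\in\tC_N$ on~$U$. All local values of~$k$ then satisfy $|k|\leqslant N$. For each such~$k$, let $U_k$ be the set of points where the fibers of $\tC_N$ and $\cC_{N+k}$ coincide. Each of these two modules is spanned by a part of a basis of~$\cC$. So $U_k$ is defined by the vanishing of certain coefficients in the expansions of each basis in the other, and it is closed. The finitely many sets $U_k$ are pairwise disjoint, and their union is dense and hence equal to~$U$. As $U$ is connected, a single~$k$ occurs, and \eqref{eq:shift} holds everywhere. We put $\ind\varphi=k$. By~\eqref{eq:shift}, the index is additive and vanishes on~$G^\sim$.

\medskip\noindent\textbf{Form of the substitution.}
Let $k\geqslant0$. Then $\theta$ has level $-k\leqslant0$, and Lemma~\ref{lem:indep} applied to~$\varphi^{-1}$ shows that $x$ is a function of $(\tilde t,\tilde x)$. Hence $X=X(t,x)$, and this map is conformal in~$x$. Composing with a transformation from~$G^\sim$, we may assume that $X=x$, so that $\omega=\dv\Psi$. The condition $\Delta\circ A\in\cS\Delta$ gives $\D_iA=0$.

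If $k=0$, then $\omega=A'\theta$ and $\theta=B'\omega$ with $A',B'\in\cS$. So $B'A'=1$, the operator $A'$ is a function, and $\omega=A\theta$. Thus, for every $k\geqslant0$, the form $\dv\Psi-A\theta_k$ involves only derivatives with fewer than~$k$ differentiations in~$t$, and $A=\p\Psi/\p\psi_{k0}$. These relations extend to~$U$ by continuity, and $A=\Upsilon(t)$ by Lemma~\ref{lem:filtration}(c). At a zero of~$\Upsilon$ the fiber of $\tC_N$ would lie in that of $\cC_{N+k-1}$, contrary to~\eqref{eq:shift}. This proves (i) and the formula in~(ii).

Finally, if $k>0$, then $\theta$ has negative level. Hence $\dv\psi\in\tC_{-1}$, which is the last assertion.
\end{proof}

\begin{corollary}\label{cor:contact}
Every contact transformation between equations from the class~\eqref{eq:F} is the prolongation of a transformation~\eqref{eq:G}. For each $n\geqslant2$ and $r\geqslant3$, the class is normalized with respect to both point and contact transformations, with equivalence transformations \eqref{eq:G},~\eqref{eq:tF}.
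\end{corollary}

\begin{proof}
For a contact transformation, $\omega$ is a nonvanishing multiple of~$\theta$, so its level is zero. The rule~\eqref{eq:tF} preserves the bound~$r$ on the order of~$F$ if $r\geqslant3$.
\end{proof}

\begin{remark*}
For $n=2$ these are the transformations of \cite[Theorem~2]{PB}. The requirement made there that $F$ involve a derivative of~$\zeta$ is thus unnecessary. It is also not invariant, since $\tilde x=x+t$ maps $F=\zeta_x$ to $\tilde F=0$.
\end{remark*}

\begin{corollary}\label{cor:gauge}
If $F_\psi=0$ and $\tilde F_{\tilde\psi}=0$, then every invertible substitution from $\mathcal E_F$ to $\mathcal E_{\tilde F}$ belongs to~$G^\sim$. For $n=2$, the subclass $F_\psi=0$ of~\eqref{eq:F} is normalized with respect to invertible substitutions of arbitrary order.
\end{corollary}

\begin{proof}
By symmetry, it suffices to exclude a positive index. In that case $\theta\in\tC_{-1}$, so $\theta$ vanishes on $V=\p/\p\tilde\psi$. As $\tilde F_{\tilde\psi}=0$, the field $V$ commutes with all~$\tD_\nu$. Therefore every form from $\mathcal D\theta=\cC$ vanishes on~$V$. But $\omega(V)=1$. For $n=2$, the transformations \eqref{eq:G},~\eqref{eq:tF} preserve the condition $F_\psi=0$.
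\end{proof}

This covers the vorticity equation on the plane, on the beta-plane and, in isothermal coordinates, on the rotating sphere, with any closure depending on $t$, $x$, the velocity and its spatial derivatives.

\begin{corollary}
Two invertible substitutions defined on the same set $U\subset\mathcal E_F$ have the same index if and only if they differ by a transformation from~$G^\sim$.
\end{corollary}

\begin{proof}
Apply Theorem~\ref{thm:main}(i) to $\varphi_2\circ\varphi_1^{-1}$.
\end{proof}

\subsection{Substitutions of nonzero index}

Substitutions of index one follow the scheme of the classical Laplace transformation. This scheme is known for nonlinear hyperbolic equations in the plane~\cite{SS} and for linear equations in any dimension~\cite{G,HS}. The point of the next assertion is that nothing else has index one.

\begin{proposition}\label{prop:Laplace}
Up to composition with a transformation from~$G^\sim$, the invertible substitutions of index one are exactly the substitutions $\tilde t=t$, $\tilde x=x$, $\tilde\psi=\psi_t-K$ between the equations
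\begin{equation}\label{eq:Laplace}
\zeta_t=g+\Delta K\qquad\mbox{and}\qquad\tilde\zeta_t=g_t+g_\psi(\tilde\psi+K).
\end{equation}
Here $K=K(t,x,\psi_{(r)})$ and $g=g(t,x,\psi)$ are arbitrary with $g_\psi\ne0$, and in the second equation $\psi$ is expressed from $g(t,x,\psi)=\tilde\zeta$.
\end{proposition}

\begin{proof}
By Theorem~\ref{thm:main}(ii), a substitution of index one reduces to $\tilde\psi=\psi_t-K$. Then $\tilde\zeta=g:=F-\Delta K$ and $\dv g=A\theta$ for some $A\in\cS$. Since $\theta\in\tC_{-1}=\cS\,\dv g$, we have $BA=1$ for some $B\in\cS$. So $A$ is a nonvanishing function, i.e., $g=g(t,x,\psi)$ with $g_\psi\ne0$. Applying $\D_t$ to $\tilde\zeta=g$ gives the second equation in~\eqref{eq:Laplace}.

Conversely, the same calculation shows that $\tilde\psi=\psi_t-K$ maps the first equation to the second. If $\psi$ is defined by $g=\tilde\zeta$, the second equation yields $\psi_t=\tilde\psi+K$, and applying~$\Delta$ gives the first. So the substitution is invertible.
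\end{proof}

\begin{remark*}
For $g=\psi$ and $K=\zeta$, both equations~\eqref{eq:Laplace} are $\zeta_t=\psi+\Delta\zeta$, which for $n=2$ belongs to the class~\eqref{eq:old}. The powers of $\tilde\psi=\psi_t-\zeta$ realize every integer as an index. So the hypothesis on $F$ and $\tilde F$ cannot be dropped from Corollary~\ref{cor:gauge}. Neither can $n\geqslant2$: the equation $\psi_{txx}=0$ admits $\tilde\psi=\psi+\psi_{tx}$, with the inverse $\psi=\tilde\psi-\tilde\psi_{tx}$.
\end{remark*}

For the rest of the paper $n=2$. We write $z=x+\mathrm iy$, $\p=\frac12(\D_x-\mathrm i\D_y)$ and $\bp=\frac12(\D_x+\mathrm i\D_y)$, so that $\Delta=4\p\bp$.

\begin{remark*}
Substitutions of indices $0$ and $\pm1$ do not generate all invertible substitutions. Put
\[
E=\bar z-\tfrac32\bar z^2\bp+\bar z^3\bp^2,\qquad M=\Delta\D_t-E\p^3-\bar E\bp^3 .
\]
The operator $E$ maps $1,\bar z,\bar z^2$ to $\bar z,-\frac12\bar z^2,0$. Hence $\bp^3E=E'\bp^3$ for an operator $E'$ in $\bar z$ and~$\bp$, and $\Delta^3M=M'\Delta^3$, where $M'$ is $M$ with $E$ replaced by~$E'$. On the span of $1,\bar z,\bar z^2$ one has $(s\bp+uE)^3=0$ identically in $s$ and~$u$. Taking $s=4\p\D_t$ and $u=-\p^3$, we see that $M^3$ annihilates $f(t,z)\bar z^j$ for $j\leqslant2$ and all $f$ holomorphic in~$z$. It also annihilates their conjugates. Therefore $M^3=C\Delta^3$ with $C=\D_t^3+\cdots$.

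Cancelling $\Delta^3$ on the right in $\Delta^3M^3=M'^3\Delta^3$ and in $MM^3=M^3M$ gives $M'^3=\Delta^3C$ and $MC=CM'$. Thus $\tilde\psi=\Delta^3\psi$ and $\psi=C\tilde\psi$ are mutually inverse substitutions between the equations $M\psi=\psi$ and $M'\tilde\psi=\tilde\psi$ of the class~\eqref{eq:F}. The first has index~$-3$.

If it were a product of factors of indices $0$ and~$\pm1$, an initial part of the product would have index~$-1$. By Proposition~\ref{prop:Laplace} and~\eqref{eq:tF}, the function $F$ of the equation $M\psi=\psi$ would then depend only on $t$, $x$, $y$, $\psi$ and the~$\zeta_\beta$. But it contains the term $\bar z\,\p^3\psi$.
\end{remark*}

\subsection{Arbitrary substitutions between parameterized vorticity equations}

Corollary~\ref{cor:gauge} fails without invertibility, since $\tilde\psi=\psi_x$ maps $\zeta_t=\Delta\zeta$ to itself. In the class~\eqref{eq:H}, the advection term excludes all such substitutions, whatever the closure~$H$ is.

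\begin{theorem}\label{thm:H}
Every nonconstant substitution between two equations from the class~\eqref{eq:H} is a point transformation
\begin{equation}\label{eq:G2}
\tilde t=T(t),\quad
\binom{\tilde x}{\tilde y}=\lambda(t)O(t)\binom xy+\gamma(t),\quad
\tilde\psi=\frac{\varepsilon\lambda^2}{T_t}\psi+\Phi(t,x,y),
\end{equation}
where $T_t\ne0$, $\lambda>0$, $O$ is an orthogonal matrix, $\varepsilon=\det O$ and $\Delta\Phi$ depends only on~$t$. Conversely, each transformation~\eqref{eq:G2} preserves the class~\eqref{eq:H}.
\end{theorem}

Up to notation, \eqref{eq:G2} is the group of \cite[Theorem~3]{PB}. The proof requires two lemmas. For an equation~\eqref{eq:H} we have
\[
R\equiv W\pmod{\cS\Delta},\qquad W=\{\zeta,\,\cdot\,\}=2\mathrm i(\zeta_{\bar z}\p-\zeta_z\bp),
\]
so $W$ can replace $R$ in Lemma~\ref{lem:filtration}(a).

We now allow complex coefficients and write operators from~$\cS$ as $B=\sum b_{jk}\p^j\bp^k$. The ideal $\cS\Delta$ is spanned by the monomials with $j,k\geqslant1$. A subscript $z$ or~$\bar z$ on an operator means total differentiation of its coefficients. A polynomial $P$ in~$\p$ with $P_{\bar z}=0$ is called \emph{holomorphic}, and its conjugate \emph{antiholomorphic}. Holomorphic operators commute with antiholomorphic ones.

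The function $\kappa(B)=\sum_j(-\p)^jb_{j0}$ is the unique function with $B-\kappa(B)\in\p\cS+\cS\bp$. It follows that, for holomorphic~$P$ with formal transpose~$P^*$,
\begin{equation}\label{eq:kappa}
\kappa(\p B)=\kappa(B\bp)=0,\quad \kappa(BP)=P^*\kappa(B),\quad \kappa(\bar PB)=\bar P\kappa(B),\quad \kappa(W)=-\tfrac{\mathrm i}2\Delta\zeta.
\end{equation}
The function $\kappa(W)$ obstructs characteristic integrals, as Laplace invariants do for hyperbolic equations in the plane~\cite{AK}.

\begin{lemma}\label{lem:kernel}
For an equation~\eqref{eq:H}, the operators $\p$, $\bp$ and $\Delta$ are injective on contact forms. In particular, a differential function annihilated by~$\bp$ is a function of $(t,z)$, holomorphic in~$z$.
\end{lemma}

\begin{proof}
It suffices to treat~$\p$. Let $\p\eta=0$ and $\eta\in\cC_m$ with $m\geqslant1$. Write $\eta\equiv(P+Q\bp)\theta_m$ modulo $\cC_{m-1}$, where $P$ is a polynomial in~$\p$ and $Q$ is a polynomial in~$\bp$. Then $\p\circ P+Q_z\bp\in\cS\Delta$. Hence $P=0$ and $Q$ is antiholomorphic.

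Now $\eta\equiv Q\bp\theta_m+B\theta_{m-1}\pmod{\cC_{m-2}}$ for some $B\in\cS$. Applying $\p$ and using Lemma~\ref{lem:filtration}, we obtain $\frac14QW+\p B\in\cS\Delta$. By~\eqref{eq:kappa}, $Q(\Delta\zeta)=0$, and so $Q(\p^N\Delta\zeta)=0$ for every~$N$. For large~$N$, the coefficients of~$Q$ do not depend on the linearly independent derivatives $\bp^j\p^N\Delta\zeta$. Therefore $Q=0$ and $\eta\in\cC_{m-1}$. Descending in~$m$ gives $\eta\in\cC_0$, and $\eta=0$ by Lemma~\ref{lem:filtration}(b). The last assertion follows on taking $\eta=\dv f$.
\end{proof}

The next proof adapts the Lie bracket test for accessibility from control theory~\cite{SJ}. The harmonic part of~$\psi$ plays the role of the control.

\begin{lemma}\label{lem:control}
For an equation~\eqref{eq:H}, if $\D_t^j\eta\in\cC_{-1}$ for all $j\geqslant0$, then $\eta=0$.
\end{lemma}

\begin{proof}
For a harmonic polynomial $f(x,y)$ and any polynomial $h(x,y)$, define the vector fields
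\[
V_k^f=\sum_{\alpha_2\leqslant1}(\D^\alpha f)\frac{\p}{\p\psi_{k\alpha}},\qquad
Y^h=\sum_\beta\bigl(\D^\beta\{\zeta,h\}\bigr)\frac{\p}{\p\zeta_\beta}.
\]
Since $f$ is harmonic, $V_0^f\psi_\beta=\D^\beta f$ for all~$\beta$. From $\D_t\psi_{k\alpha}=\psi_{k+1,\alpha}$, $\D_t\zeta_\beta=\D^\beta(H-\{\psi,\zeta\})$ and the Jacobi identity for the Poisson bracket we find
\[
[V_{k+1}^f,\D_t]=V_k^f,\quad [V_0^f,\D_t]=Y^f,\quad [V_k^f,Y^h]=0,\quad [Y^g,Y^h]=Y^{\{g,h\}}.
\]

Fix a harmonic polynomial~$g$ and put $Y_0=Y^g$, $Y_{j+1}=[Y_j,\D_t]$. The identity $(\D_t\eta)(V)=\D_t(\eta(V))+\eta([V,\D_t])$ shows that the set of vector fields annihilated by all forms $\D_t^j\eta$ is closed under $V\mapsto[V,\D_t]$. It contains~$V_0^g$. Hence $\eta(Y_j)=0$ for all~$j$.

Induction on~$j$ based on
\[
[V_k^f,Y_{j+1}]=[[V_k^f,Y_j],\D_t]+[Y_j,[V_k^f,\D_t]]
\]
gives $[V_k^f,Y_j]=0$ for $k\geqslant j$, and then $[V_j^f,Y_{j+1}]=(-1)^jY^{\{g,f\}}$. Write $\eta=B\,\dv\zeta$ with $B\in\cS$. For large~$j$, the field $V_j^f$ annihilates the coefficients of~$B$. Applying it to $\eta(Y_{j+1})=0$, we get $\eta(Y^{\{g,f\}})=0$.

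The brackets $\{z^{j+1},\bar z^{k+1}\}$ are nonzero multiples of $z^j\bar z^k$ and span all polynomials. So $BWh=\eta(Y^h)=0$ for every polynomial~$h$, that is, $BW=0$. As $W$ is regular on a dense open set, $B=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:H}]
Under a transformation~\eqref{eq:G2} we have $\tilde\zeta=\varepsilon\zeta/T_t+\lambda^{-2}\Delta\Phi$. The new left hand side of~\eqref{eq:H} differs from $\varepsilon T_t^{-2}(\zeta_t+\{\psi,\zeta\})$ by a function of $t,x,y,\zeta,\zeta_x,\zeta_y$. This proves the converse assertion.

Let $\varphi$ be a nonconstant substitution and $U'\subset U$ the open set where $\omega\ne0$. By Lemma~\ref{lem:control}, any open subset of~$U'$ can be shrunk so that $\omega$ has some level~$m$. We first work on such a set.

Lemma~\ref{lem:indep} applies. Composing with a transformation~\eqref{eq:G2}, we may assume that $T=t$ and $\det J>0$. Then $Z=X^1+\mathrm iX^2$ satisfies $\bp Z=0$. By Lemma~\ref{lem:kernel}, $Z=Z(t,z)$. Hence $\lambda=|Z_z|$, $\tilde\Delta=\lambda^{-2}\Delta$ and $\omega=\dv\Psi$. In the old independent variables, the target equation reads
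\begin{equation}\label{eq:target}
\D_t\Delta\Psi=\{\tilde\zeta,\Psi\}+\hat H,\qquad \tilde\zeta=\lambda^{-2}\Delta\Psi,
\end{equation}
where $\hat H$ is a function of $t$, $x$, $y$ and the $\D^\beta\Delta\Psi$. Applying~$\dv$ gives
\begin{equation}\label{eq:targetlin}
\Delta\D_t\omega\equiv\tilde W\omega\pmod{\cS\Delta\omega},\qquad\tilde W=\{\tilde\zeta,\,\cdot\,\}.
\end{equation}

\noindent\textbf{Negative level.}
If $m<0$, then $\omega\in\cC_{-1}$. So $\Psi$, the function $S=\Delta\Psi$ and the right hand side of~\eqref{eq:target} depend only on $t$, $x$, $y$ and the~$\zeta_\beta$. Applying the field $V_0^f$ with $f=y$ to~\eqref{eq:target}, we obtain $\sum_\beta S_{\zeta_\beta}\D^\beta\zeta_x=0$. Splitting with respect to the highest derivatives shows that $S$ involves no~$\zeta_\beta$. Thus $\Delta\omega=0$, and $\omega=0$ by Lemma~\ref{lem:kernel}. This is a contradiction.

\medskip\noindent\textbf{The leading operator.}
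Hence $m\geqslant0$ and $\omega\equiv A\theta_m\pmod{\cC_{m-1}}$. Changing the real operator $A$ modulo $\cS\Delta$, we write $A=P\p+\bar P\bp+c$, where $P$ is a polynomial in~$\p$ and $c$ is a real function. By Lemma~\ref{lem:indep}, $\Delta A\in\cS\Delta$. Modulo $\cS\bp$ this gives $\p\circ(P_{\bar z}\p+c_{\bar z})=0$. So $P$ is holomorphic, its coefficients are functions of $(t,z)$ by Lemma~\ref{lem:kernel}, and $c=c(t)$. Consequently,
\[
\Delta A=A'\Delta,\qquad A'=\p\circ P+\bp\circ\bar P+c,
\]
and $\Delta\omega\in\cC_{m-1}$.

For some $B\in\cS$ we have $\D_t\omega\equiv A\theta_{m+1}+B\theta_m\pmod{\cC_{m-1}}$. We substitute this into~\eqref{eq:targetlin} and use Lemma~\ref{lem:filtration}:
\[
A'W+\Delta B-\tilde WA\in\cS\Delta .
\]
Put $P_1=c+\p\circ P$ and $P_2=c-\p\circ P^*$. Applying $\kappa$ with the rules~\eqref{eq:kappa} and then conjugating, we get
\begin{equation}\label{eq:pair}
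\bar P_1\Delta\zeta=P_2\Delta\tilde\zeta,\qquad P_1\Delta\zeta=\bar P_2\Delta\tilde\zeta .
\end{equation}
The operators $P_2$ and $\bar P_2$ commute, so $(P_2P_1-\bar P_2\bar P_1)\Delta\zeta=0$. The coefficients here depend only on $(t,x,y)$, and the spatial derivatives of $\Delta\zeta$ are independent. Hence $P_2P_1=\bar P_2\bar P_1$. If $P\ne0$, the left hand side has positive order in~$\p$, whereas the right hand side is a polynomial in~$\bp$. Therefore $P=0$ and $A=c(t)\ne0$.

\medskip\noindent\textbf{The remaining terms.}
Now \eqref{eq:pair} says that $\Delta(\tilde\zeta-\zeta)=0$. By Lemma~\ref{lem:kernel}, $\tilde\zeta=\zeta+h(t,x,y)$, and so $\Delta\omega=\lambda^2\Delta\theta$. Modulo~$\cC_{-1}$, the relation~\eqref{eq:targetlin} becomes
\[
\lambda^2W\theta\equiv\tilde W\omega .
\]
On the other hand, $\tilde W\omega\equiv c\tilde W\theta_m\pmod{\cC_{m-1}}$, and the nonzero first order operator $\tilde W$ does not belong to $\cS\Delta$. It follows that $m=0$ and $c\tilde W=\lambda^2W$, that is, $c\nabla(\zeta+h)=\lambda^2\nabla\zeta$. Hence $\lambda^2=c(t)$ and $h=h(t)$.

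The function $Z_z$ is holomorphic with modulus independent of~$z$, so $Z$ is affine in~$z$. Finally, $\Delta(\omega-\lambda^2\theta)=0$ gives $\omega=\lambda^2\theta$ by Lemma~\ref{lem:kernel}. Thus $\Psi=\lambda^2\psi+\Phi(t,x,y)$ with $\Delta\Phi=\lambda^2h(t)$, which is of the form~\eqref{eq:G2}.

\medskip\noindent\textbf{Extension to the whole domain.}
We have shown that the original substitution has the form~\eqref{eq:G2} near each point of a dense open subset of~$U'$. There it satisfies $\D_iT=0$ and $(\D_tT)\,\omega=(\det J)\,\theta$. These identities persist on the closure of~$U'$ in~$U$, where $(\D_tT)\det J\ne0$ by the definition of a substitution. So $\omega\ne0$ on this closure, and $U'=U$ by connectedness. The other conditions defining~\eqref{eq:G2} are also identities in derivatives of $T$, $X$ and~$\Psi$, and hence hold throughout~$U$.
\end{proof}

\begin{corollary}
Every subclass of~\eqref{eq:H} that is normalized with respect to point transformations is normalized with respect to all nonconstant substitutions. This applies to the subclasses in Corollaries~1--5 of~\cite{PB}. In particular, two inequivalent parameterizations from one of these subclasses are not related by a nonconstant substitution in either direction.
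\end{corollary}

\begin{remark*}
Theorem~\ref{thm:H} also applies on the beta-plane. The change $\psi\mapsto\psi+\beta y^3/6$, used in~\cite{BP}, absorbs a term $\beta\psi_x$ with constant~$\beta$ into~$H$.
\end{remark*}

\section{Conclusion}\label{sec:conclusion}

The normalization theorem of~\cite{PB} holds for closures of any order, in every space dimension $n\geqslant2$ and for contact transformations, with no nondegeneracy assumption. On a given domain of an equation, an invertible substitution of any order is determined, up to a point equivalence transformation, by its index. The index is zero between closures that respect the freedom of adding a constant to the stream function. For closures in terms of the vorticity, noninvertible substitutions give no further relations. Classifying these parameterization schemes up to point equivalence therefore misses no nonconstant differential substitution between them.

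Two questions are left open. We have listed the equations that admit substitutions of index~$\pm1$, but not those that admit a given index of larger absolute value. We also do not know whether nonconstant noninvertible substitutions exist when the closure $H$ in~\eqref{eq:H} may depend on the strain and its spatial derivatives. Invertible substitutions for such closures are covered by Corollary~\ref{cor:gauge}.

\end{document}
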